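# Explicit coordinates on spaces of geodesic triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Rao, Wu and Zhu proved that the space of geodesic triangulations of a closed negatively curved surface, with fixed combinatorics and homotopy class, is homeomorphic to $\mathbb R^{2n}$, where $n$ is the number of vertices. They show that the space is simply connected at infinity and apply Stallings' theorem. We write down a homeomorphism instead: at each vertex, express minus the sum of the edge vectors as a nonnegative combination of two consecutive edge vectors. The inverse is Tutte's spring embedding, and the verification takes half a page. We also give a short proof of the Tutte theorem that we use, so the paper relies only on textbook facts.

## 1. Introduction

Let $M$ be a closed connected surface with a smooth metric of negative curvature. Let $T$ be a simplicial complex with vertex set $V$, put $n=|V|$, and let $\psi\colon |T|\to M$ be a homeomorphism.

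Let $Y$ be the space of maps $\varphi\colon T^{(1)}\to M$ that are homotopic to $\psi|_{T^{(1)}}$ and send each edge, identified with $[0,1]$, to a constant-speed geodesic. Give $Y$ the uniform metric. The *space of geodesic triangulations* $X\subset Y$ consists of the embeddings.

**Theorem 1** (Luo–Rao–Wu–Zhu [7]). *$X$ is homeomorphic to $\mathbb R^{2n}$.*

Write $N(i)$ for the set of neighbours of a vertex $i$. For $j\in N(i)$, let $v_{ij}=v_{ij}(\varphi)\in T_{\varphi(i)}M$ be the initial velocity of the edge from $i$ to $j$. A *weight* $w$ assigns a number $w_{ij}>0$ to each directed edge, with no symmetry required. The map $\varphi$ is *$w$-balanced* if
$$\sum_{j\in N(i)}w_{ij}v_{ij}=0\qquad\text{for every } i\in V.$$

**Theorem 2** (Tutte's theorem in negative curvature; Luo–Wu–Zhu [8]). *For every weight $w$ there is exactly one $w$-balanced $\Phi(w)\in X$, and the map $\Phi$ is continuous.*

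### Previous work

Theorem 2 descends from the planar theorems of Tutte [10] and Floater [4]. The case of symmetric weights is due to Colin de Verdière [3]. Floater and Gotsman [5] used Tutte's theorem to deform planar triangulations, and Luo [6] used it to prove that their space is contractible when the boundary is a fixed convex polygon.

In the same way, [8] deduces that $X$ is contractible, because $\Phi$ has a continuous section. This does not determine $X$ up to homeomorphism, and $\Phi$ is far from injective. Even after normalization, its domain has dimension $5n-6\chi(M)$.

The only earlier proof of Theorem 1 that I know is the one in [7]. It starts from Theorem 2 and shows that $X$ is simply connected at infinity. This requires a compact exhaustion of $X$, an analysis of degenerating mean value coordinates, and a homotopy built from kernels of polygons and their Karcher means. It concludes with Stallings' characterization of Euclidean space in dimensions at least five [9].

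### What is new

We find a $2n$-dimensional family of weights on which $\Phi$ is bijective. Start with all weights equal to $1$, and at each vertex allow the weights of two consecutive outgoing edges to increase. Formally, put
$$C_i=\bigl\{c\in[0,\infty)^{N(i)} : c\text{ vanishes outside }\{j,k\}\text{ for some face }ijk\bigr\},\qquad C=\prod_{i\in V}C_i .$$
For $c\in C$, let $\mathbf 1+c$ be the weight $(1+c_{ij})$.

**Theorem 3.** *Each $C_i$ is homeomorphic to $\mathbb R^2$, and $c\mapsto\Phi(\mathbf 1+c)$ is a homeomorphism from $C$ onto $X$.*

Theorem 3 implies Theorem 1. Its proof, in Section 2, replaces the whole argument of [7], including the appeal to Stallings. A reader who accepts the published Theorem 2, as [7] does, can stop there.

Section 3 proves Theorem 2 from scratch, including the fact that $X$ is nonempty, so that no difficulty is left inside a citation. The papers [7, 8] assume that $M$ is orientable. Our proofs do not need this.

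## 2. Proof of Theorem 3

The link of $i$ orders $N(i)$ cyclically. Call a family $(v_j)_{j\in N(i)}$ of nonzero vectors in a plane a *fan* if, in this order, the vectors turn once around the origin, always in the same direction and through angles in $(0,\pi)$.

The set $C_i$ is a cycle of quadrants, one for each face $ijk$, glued along their axes. A fan cuts its plane into a cycle of sectors glued in the same pattern. The map
$$c\longmapsto\sum_{j\in N(i)} c_jv_j \tag{1}$$
takes each quadrant onto the corresponding sector by a linear isomorphism. Hence **for every fan, (1) is a homeomorphism from $C_i$ onto the plane.** Taking the vertices of a regular polygon as the fan gives $C_i\cong\mathbb R^2$.

Now let $\varphi\in X$. The vectors $v_{ij}$ at $\varphi(i)$ form a fan, because the corners of the geodesic triangles at $\varphi(i)$ tile a neighbourhood of that point. (Lemma 4 checks this from the definition of $X$.) For $c\in C$, the condition that $\varphi$ is $(\mathbf 1+c)$-balanced reads
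$$\sum_{j\in N(i)}c_{ij}v_{ij}=z_i\quad\text{for all } i,\qquad\text{where } z_i=-\sum_{j\in N(i)}v_{ij}.$$
Since (1) is bijective, exactly one $c=c(\varphi)\in C$ satisfies this condition.

On the closed subset of $X$ where $z_i$ lies in the sector of a given face $ijk$, Cramer's rule gives
$$c_{ij}=\frac{\det(z_i,v_{ik})}{\det(v_{ij},v_{ik})},\qquad c_{ik}=\frac{\det(v_{ij},z_i)}{\det(v_{ij},v_{ik})},$$
and the other entries at $i$ vanish. For each $i$, finitely many such closed sets cover $X$. So $c(\varphi)$ is continuous in $\varphi$.

By Theorem 2, for $\varphi\in X$ and $c\in C$,
$$c=c(\varphi)\iff \varphi\text{ is }(\mathbf 1+c)\text{-balanced}\iff\varphi=\Phi(\mathbf 1+c).$$
Thus $\varphi\mapsto c(\varphi)$ and $c\mapsto\Phi(\mathbf 1+c)$ are mutually inverse continuous maps. This proves Theorems 3 and 1. ∎

**Remark.** The same argument proves the theorem of Bloch, Connelly and Henderson [1]: for a triangulated convex polygon with $m$ interior vertices, the space of simplexwise linear homeomorphisms fixing the boundary is homeomorphic to $\mathbb R^{2m}$. Take the product of the $C_i$ over the interior vertices. In place of Theorem 2 use Floater's theorem [4]: with the boundary fixed, the balance equations at the interior vertices form a nonsingular linear system, and its solution is such a homeomorphism.

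## 3. A short proof of Theorem 2

This section uses nothing from Section 2 except the definition of a fan. Lemmas 5 and 6 adapt the classical planar half-plane argument (compare [10, 4]) to the universal cover. As in [8], uniqueness comes from a maximum principle and existence from Brouwer's theorem. The a priori bound, which takes eight separate estimates in [8], here follows from one inequality.

Let $H$ be the universal cover of $M$, with an orientation and distance function $d$. Scale the metric so that its curvature satisfies $K\le-1$. A *line* is a complete geodesic in $H$. The normal exponential map of a line is a diffeomorphism onto $H$, and the line bounds two convex half-planes.

We use three standard comparison facts [2, Chapters II.1 and II.2].

- The distance between two constant-speed geodesics is a convex function of time.
- The distance to a closed convex set is a convex function.
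- If two sides of a triangle have lengths $\alpha,\beta$ and enclose an angle $\theta$, the length $\gamma$ of the third side satisfies
$$\cosh\gamma\ge\cosh\alpha\cosh\beta-\sinh\alpha\sinh\beta\cos\theta. \tag{2}$$

### 3.1. Lifting

Use $\psi$ to lift $T$ to a topological triangulation $\tilde T$ of $H$, and write $p_i\in H$ for the position of its vertex $i$. A *placement* is a map $i\mapsto x_i$ from the vertices of $\tilde T$ to $H$ that is equivariant under the deck group. Choosing one vertex in each orbit identifies the space of placements with $H^n$.

Joining adjacent points of a placement by geodesics gives an element of $Y$. Conversely, lifting a homotopy from $\psi|_{T^{(1)}}$ gives each $\varphi\in Y$ an equivariant lift. This lift is unique, since two such lifts differ by a central deck transformation and $\pi_1(M)$ has trivial centre. Uniformly close maps have close lifts, as one sees by lifting the short geodesic homotopy between them.

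We may therefore identify $Y$ with $H^n$ as a topological space. The vectors $v_{ij}=\exp_{x_i}^{-1}x_j$ are continuous functions of $x$. Since the deck group acts freely, $\varphi$ is injective exactly when its lift is.

Extend a placement $x$ to an equivariant map $\bar x\colon H\to H$ by coning each face geodesically from one of its vertices. A face is *degenerate* if its vertices are placed on a line. Otherwise $\bar x$ maps it homeomorphically onto a geodesic triangle, and we call it *positive* or *negative* according as orientation is preserved or reversed. The map $\bar x$ moves points a bounded distance, so it is proper and has degree one. In particular, **every placement has a positive face.**

**Lemma 4.** *A placement $x$ lies in $X$ if and only if all faces are positive. In that case the vectors $v_{ij}$ form a fan at each vertex $i$.*

*Proof.* Suppose all faces are positive. Then $\bar x$ has local degree $1$ away from the vertices. At a vertex $i$, its local degree is the number of turns made by the $v_{ij}$, which is at least $1$. The local degrees in each fibre sum to $1$. So $\bar x$ is injective and the $v_{ij}$ turn exactly once.

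Conversely, let $x\in X$. No face is degenerate, since its boundary is embedded. The complement in $H$ of a closed face $\sigma$ is connected, and it retracts onto the subcomplex spanned by the vertices outside $\sigma$. These vertices therefore span a connected graph. The image of this graph is unbounded and misses the boundary of the triangle $\bar x(\sigma)$, so it misses the whole triangle.

If two adjacent faces were placed on the same side of their common edge, then, since edges do not cross, one triangle would contain the third vertex of the other. We have just excluded this. So adjacent faces have the same sign, and all faces are positive. ∎

From now on, weights are lifted to $\tilde T$ and normalized so that $\sum_jw_{ij}=1$ for each $i$. This does not change the balance condition.

### 3.2. Balanced placements are embeddings

**Lemma 5.** *Let $x$ be $w$-balanced and let $P$ be an open half-plane. The vertices $i$ with $x_i\in P$ span a connected subgraph $G_P$ of $\tilde T$.*

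*Proof.* Let $\varepsilon=\min w_{ij}$. Choose $R$ so that $d(z,x_j)<R$ whenever $z$ lies in a face of $\tilde T$ with vertex $j$. The function $f=d(\cdot,H\setminus P)$ is convex, and it is smooth on $P$. Put $f_i=f(x_i)$. For $i\in G_P$, averaging the inequalities $f_j\ge f_i+df(v_{ij})$ gives
$$f_i\le\sum_j w_{ij}f_j. \tag{3}$$

We claim that $f_i$ is unbounded on each component $A$ of $G_P$. Suppose instead that $s=\sup_{i\in A}f_i$ is finite, and note that $s>0$. A neighbour $j$ of a vertex $i\in A$ either lies in $A$ or has $f_j=0$. In both cases $f_j\le s$, so (3) gives
$$\varepsilon\,(s-f_j)\le s-f_i. \tag{4}$$

For $i\in A$, the point $p_i$ lies within $s+2R$ of a point $z$ whose $R$-ball misses $P$. The vertices of a face containing $z$ are outside $G_P$. Balls of radius $s+2R$ meet a bounded number of faces, because $M$ is compact. So some path of at most $m$ edges leads from $i$ out of $A$, with $m$ independent of $i$.

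The first vertex $j$ of this path outside $A$ has $f_j=0$. Iterating (4) gives $\varepsilon^m s\le s-f_i$ for every $i\in A$. This contradicts the definition of $s$ and proves the claim.

Consequently every component of $G_P$ contains a vertex $i$ with $p_i$ in the set $U=\{f>R\}$. This set is connected, being $\mathbb R\times(R,\infty)$ in normal coordinates along $\partial P$. So the faces meeting $U$ form a connected complex, and all their vertices lie in $G_P$ by the choice of $R$. Hence $G_P$ has only one component. ∎

**Lemma 6.** *Every balanced placement lies in $X$.*

*Proof.* Some face is positive. By Lemma 4, it suffices to show that if $abk$ is positive, then so is the adjacent face $bal$. Let $L$ be the line through $x_a$ and $x_b$. Let $P$ be the open half-plane bounded by $L$ that contains $x_k$, and let $Q$ be the opposite one. We must show that $x_l\in Q$. Balance implies:

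$(*)$ A vertex placed on $L$ with a neighbour off $L$ has neighbours in both $G_P$ and $G_Q$.

In particular, $a$ and $b$ have neighbours in $G_Q$. By Lemma 5, the edge $ab$ lies on a simple cycle $Z$ of $\tilde T$ whose other vertices are all in $G_Q$.

Suppose $x_l\notin Q$. Then neither $k$ nor $l$ is on $Z$. The two faces at $ab$ lie on opposite sides of the Jordan curve $Z$, so $Z$ separates $k$ from $l$. We reach a contradiction by joining $l$ to $k$ in the complement of $Z$.

If $x_l\in P$, Lemma 5 gives such a path inside $G_P$. If $x_l\in L$, walk from $l$ towards $k$ along the link of $a$, in the direction that avoids $b$. Stop at the first vertex that has a neighbour off $L$. All vertices visited are placed on $L$ and differ from $a$ and $b$, so they are not on $Z$. By $(*)$ we can now step into $G_P$, and by Lemma 5 we can continue inside $G_P$ to $k$. ∎

### 3.3. Uniqueness

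**Lemma 7.** *There is at most one $w$-balanced placement.*

*Proof.* Let $x\ne y$ both be $w$-balanced, and choose $i$ maximizing $D=d(x_i,y_i)>0$. For $j\in N(i)$, the function
$$g_j(t)=d\bigl(\exp_{x_i}tv_{ij}(x),\ \exp_{y_i}tv_{ij}(y)\bigr)$$
is convex and satisfies $g_j(1)\le g_j(0)$. Thus $g_j'(0)\le0$, with equality only if $g_j$ is constant on $[0,1]$.

The number $g_j'(0)$ is the differential of $d$ at $(x_i,y_i)$ applied to $(v_{ij}(x),v_{ij}(y))$. So balance gives $\sum_jw_{ij}g_j'(0)=0$, and every $g_j$ is constant on $[0,1]$. By the second variation formula,
$$0=g_j''(0)=\int_0^D\bigl(|J'|^2-K|J|^2\bigr),$$
where $J$ is the normal part of the Jacobi field along $[x_i,y_i]$ with end values $v_{ij}(x)$ and $v_{ij}(y)$. Since $K<0$, we get $J=0$. So all the vectors $v_{ij}(x)$ are tangent to $[x_i,y_i]$. But they form a fan by Lemmas 6 and 4, a contradiction. ∎

### 3.4. Existence and continuity

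Put $r_i(x)=\sum_jw_{ij}v_{ij}(x)$.

**Lemma 8.** *For each $\varepsilon>0$ there is a compact set $B_\varepsilon\subset Y$ with the following property. If all $w_{ij}\ge\varepsilon$, and if for some $t\ge0$*
$$r_i(x)=-t\exp_{x_i}^{-1}p_i\quad\text{for all } i, \tag{5}$$
*then $x\in B_\varepsilon$.*

*Proof.* Put
$$\ell_{ij}=|v_{ij}|,\qquad h_i=d(x_i,p_i),\qquad h=\max_i h_i,\qquad \delta_i=h-h_i.$$
Let $\lambda$ be the maximum of $d(p_i,p_j)$ over all edges, and let $\kappa=\lambda+\log8$. Let $u_i$ be the unit vector at $x_i$ pointing to $p_i$, or any unit vector if $x_i=p_i$. By (5), $\langle r_i,u_i\rangle\le0$. We claim that
$$\ell_{ij}\le2\langle v_{ij},u_i\rangle+3(\delta_i+\kappa). \tag{6}$$

This is clear if $\langle v_{ij},u_i\rangle\ge\ell_{ij}/2$. Otherwise (2) applies with $\cos\theta<1/2$ and gives
$$e^{h+\lambda}\ge\cosh d(x_j,p_i)\ge\tfrac12\cosh h_i\cosh\ell_{ij}\ge\tfrac18e^{h_i+\ell_{ij}}.$$
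Then $\ell_{ij}\le\delta_i+\kappa$, and (6) follows because $\langle v_{ij},u_i\rangle\ge-\ell_{ij}$.

Averaging (6) with the weights $w_{ij}$ gives the first inequality below, and the triangle inequality gives the second:
$$\varepsilon\,\ell_{ij}\le3(\delta_i+\kappa),\qquad \delta_j\le\delta_i+\ell_{ij}+\lambda.$$
These quantities descend to the finite connected graph $T^{(1)}$. Starting at a vertex with $\delta_i=0$ and moving along edges, we bound every $\ell_{ij}$ in terms of $\varepsilon$, $\lambda$ and $n$.

The elements of $Y$ obeying this bound form a compact set. This follows from the Arzelà–Ascoli theorem, since $M$ is compact and uniformly close maps are homotopic. ∎

*Proof of Theorem 2.* Fix $w$ and let $\varepsilon=\min w_{ij}$. Regard $r=(r_i)$ as a continuous vector field on $Y=H^n$. Identify $H^n$ with $\mathbb R^{2n}$ by normal coordinates centred at the placement $p$. In these coordinates, (5) says that $r(x)=tx$.

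Choose a closed ball about $0$, of radius $\rho$, containing $B_\varepsilon$ in its interior. If $r$ had no zero, Brouwer's theorem would give a fixed point of the map $x\mapsto\rho\,r(x)/|r(x)|$ on this ball. That point would lie on the boundary sphere and satisfy (5), contradicting Lemma 8. So a $w$-balanced placement $\Phi(w)$ exists. It lies in $X$ by Lemma 6 and is unique by Lemma 7.

Finally, let $w^{(m)}$ be weights converging to a weight $w$. By Lemma 8 with $t=0$, the placements $\Phi(w^{(m)})$ stay in a compact subset of $Y$. Each limit point is $w$-balanced and so equals $\Phi(w)$. Hence $\Phi$ is continuous. ∎
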